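\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H_d}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{prevtheorem}{Theorem}
\renewcommand{\theprevtheorem}{\Alph{prevtheorem}}

\begin{document}

\title[A short proof for weighted Riesz energy]{A Short Proof of the
Asymptotics for Weighted Minimal Riesz Energy on Rectifiable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimal discrete Riesz energy, Rectifiable sets, Hausdorff measure,
Grand-canonical energy, Limit distribution}
\subjclass[2020]{Primary 31C20, 28A78; Secondary 52A40}

\begin{abstract}
Borodachov, Hardin and Saff found the leading term of the minimal weighted Riesz
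$s$-energy of $N$ points on a compact $d$-rectifiable set for $s>d$, together
with the limit distribution of the optimal points. We give a short,
self-contained proof of their theorem. Instead of fixing $N$, we maximize the
number of points minus a multiple of the energy. For this problem one average
over translations settles all compact subsets of $\RR^d$, and a second controls
the irregular part of a rectifiable set. Neither the asymptotics for the cube
nor the theory of Minkowski content is assumed. The same geometric lemmas also
give the case $s=d$, for every compact $d$-rectifiable set.
\end{abstract}

\maketitle

\section{Introduction.}

A standard way to discretize a curve or a surface is to let $N$ points on it
repel one another. When the repulsion is singular enough, only near neighbors
matter, and a weight in the interaction prescribes the local density of the
points. The theorem that makes this precise is due to Borodachov, Hardin and
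Saff \cite{BHS08}. The purpose of this paper is to simplify its proof.

Let $1\le d\le d'$ be integers and let $A\subset\RR^{d'}$ be compact. Given
$s>0$ and $w:A\times A\to[0,\infty]$, the \emph{weighted Riesz $s$-energy} of a
finite set $X\subset A$ and the \emph{minimal $N$-point energy} of $A$ are
$$
E^w_s(X):=\sum_{\substack{x,y\in X\\ x\ne y}}\frac{w(x,y)}{|x-y|^s},
\qquad
\EE^w_s(A,N):=\inf\{E^w_s(X): X\subset A,\ \#X=N\},
$$
where $\inf\emptyset=\infty$. The superscript is omitted when $w\equiv1$. Write
$\HH$ for $d$-dimensional Hausdorff measure, normalized to agree with Lebesgue
measure on $\RR^d$. As in \cite{BHS08}, $w$ is a \emph{CPD-weight} if
\begin{enumerate}
\item[(a)] for $\HH$-almost every $x\in A$, the point $(x,x)$ is a continuity
point of $w$;
\item[(b)] $w$ has a positive lower bound on a neighborhood of the diagonal in
$A\times A$;
\item[(c)] $w$ has a finite upper bound on each closed subset of $A\times A$
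that misses the diagonal.
\end{enumerate}
There are two basic questions.
\begin{enumerate}
\item[(i)] How fast does $\EE^w_s(A,N)$ grow with $N$?
\item[(ii)] Where do the points of nearly optimal configurations go?
\end{enumerate}

The rest of this section fixes notation and reviews earlier proofs. Section~2
states the results and explains the method, and Section~3 contains three lemmas.
The main theorem is proved in Section~4. Section~5, which the main theorem does
not need, treats $s=d$.

\subsection{Notation and previous results.}

We write $|F|$ for the Lebesgue measure of $F\subset\RR^d$, $B(z,r)$ for an open
ball in $\RR^d$, and $\beta_d:=|B(0,1)|$. The open $t$-neighborhood of $F$ is
$F(t)$; for compact $F$ we have $|F(t)|\to|F|$ as $t\to0$. A set is
\emph{$t$-separated} if distinct points of it are at least $t$ apart. A set is
\emph{$d$-rectifiable} if it is a Lipschitz image of a bounded subset of
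$\RR^d$. A sequence of $N$-point sets $\omega_N\subset A$ is
\emph{asymptotically $(w,s)$-energy minimizing} if
$E^w_s(\omega_N)/\EE^w_s(A,N)\to1$.

After work on spheres \cite{KS98} and on curves \cite{MMRS}, Hardin and Saff
answered both questions in the unweighted case as follows. We quote their result
for comparison and do not use it.

\begin{prevtheorem}[\cite{HS05}]\label{thmA}
Let $s>d$, and let $A$ be a compact subset of a finite union of bi-Lipschitz
images of open subsets of $\RR^d$. Then
$\EE_s(A,N)/N^{1+s/d}\to C_{s,d}\,\HH(A)^{-s/d}$, where $C_{s,d}\in(0,\infty)$
depends only on $s$ and $d$. If $\HH(A)>0$, asymptotically minimizing
configurations become uniformly distributed with respect to $\HH$.
\end{prevtheorem}

The proof of Theorem~\ref{thmA} first treats the cube, by subdividing it into
separated smaller cubes. It then passes to sets with negligible boundary and to
general compact subsets of $\RR^d$. In \cite{BHS08} this result is the starting
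point. It is carried to $d$-rectifiable sets by two inequalities for the energy
of a union and a regularity lemma, which is applied through the theorem that
Minkowski content and Hausdorff measure agree on closed $d$-rectifiable sets
\cite[3.2.39]{Fed}. A further partition argument introduces the weight.

An extension to a larger class of sets is in \cite{BHS14}, and the monograph
\cite{BHS19} gives a full account. Hardin, Saff and Vlasiuk \cite{HSV20,HSV22}
organized the method into a general scheme for short-range interactions. Its
steps are still asymptotics on cubes, a short-range property for unions, and
stability with respect to Minkowski content. Cohn and Salmon \cite{CS} give a
related axiomatic treatment of packing bounds.

\section{Main results.}

For a CPD-weight $w$ on a compact $d$-rectifiable set $A$, put
$$
\mu(B)=\HH^{s,w}(B):=\int_B w(x,x)^{-d/s}\,d\HH(x),\qquad B\subset A\text{ Borel}.
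$$
This measure is finite, by (b) and because $\HH(A)<\infty$. The following is the
main theorem of \cite{BHS08}. It is Theorem~2 there, and its case $w\equiv1$
contains Theorem~1 there.

\begin{theorem}\label{main}
For $s>d$ there is a constant $C_{s,d}\in(0,\infty)$ with the following
property. If $A\subset\RR^{d'}$ is compact and $d$-rectifiable and $w$ is a
CPD-weight on $A\times A$, then
\begin{equation}\label{energy}
\lim_{N\to\infty}\frac{\EE^w_s(A,N)}{N^{1+s/d}}=\frac{C_{s,d}}{\mu(A)^{s/d}}.
\end{equation}
If $\mu(A)>0$, then every asymptotically $(w,s)$-energy minimizing sequence
$\omega_N$ satisfies
\begin{equation}\label{distr}
\frac1N\sum_{x\in\omega_N}\delta_x\ \longrightarrow\ \frac{\mu}{\mu(A)}
\qquad\text{in the weak-star sense.}
\end{equation}
\end{theorem}

\noindent{\bf Remark.} The limit in \eqref{energy} is $\infty$ when $\mu(A)=0$.
The conditions $\mu(A)>0$ and $\HH(A)>0$ are equivalent unless $w(x,x)=\infty$
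almost everywhere, and in that case the right side of \eqref{distr} is
undefined. Taking $A=[0,1]^d$ and $w\equiv1$ shows that $C_{s,d}$ is the
constant of Theorem~\ref{thmA}.

\medskip
We let the number of points vary. For $r>0$ define
$$
\Phi^w_r(X):=\#X-r^sE^w_s(X),\qquad
P^w_r(A):=\sup\{\Phi^w_r(X): X\subset A\text{ finite}\}.
$$
The empty set is allowed, so $P^w_r(A)\ge0$. Theorem~\ref{main} will follow from
the next statement.

\begin{proposition}\label{prop}
For $s>d$ there is a constant $c=c(s,d)\in(0,\infty)$ such that, for all $A$ and
$w$ as in Theorem~\ref{main},
$$
\lim_{r\to0}r^dP^w_r(A)=c\,\mu(A).
$$
\end{proposition}

Three things make this easier to prove than \eqref{energy}. The limit is
additive in $A$, so no proportions of points have to be optimized. Only
$r$-separated configurations have to be considered, whatever $A$ and $w$ are.
Finally, $\Phi_r$ can be averaged over the translates of a window, although the
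number of points in the window varies. The last observation replaces the whole
proof of Theorem~\ref{thmA} in $\RR^d$ by a few lines (Lemma~\ref{flat}). A
similar average replaces the Minkowski content theorem (Lemma~\ref{rest}), and
the weight needs no separate step.

\medskip
\noindent{\bf Remark on sources.} Up to sign and normalization, $P_r$ is the
zero-temperature grand-canonical energy of statistical mechanics. Its Legendre
duality with the $N$-point energy and the separation of its optimizers are
classical for domains in $\RR^d$; see \cite{Fis,Rue} and, for Riesz kernels,
\cite[Section II]{Lew}. Averaging over the position of a window is familiar from
thermodynamic limits \cite{GS} and from packing densities. From \cite{BHS08} we
keep the use of almost flat pieces, the device of moving nearby points onto
them, and the convexity argument that deduces \eqref{distr} from \eqref{energy}.
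What we contribute is the combination of these ideas and the direct proof of
Lemma~\ref{rest}. Every step is proved below, apart from the textbook facts on
Lipschitz maps listed in Section~3.2.

\medskip
The critical exponent is treated in \cite[Theorem 3]{BHS08} for compact subsets
of a $d$-dimensional $C^1$-manifold. Such sets are $d$-rectifiable, so the next
theorem contains that result.

\begin{theorem}\label{crit}
Let $s=d$, let $A\subset\RR^{d'}$ be compact and $d$-rectifiable, and let $w$ be
a CPD-weight on $A\times A$. Then
\begin{equation}\label{energyd}
\lim_{N\to\infty}\frac{\EE^w_d(A,N)}{N^2\log N}=\frac{\beta_d}{\mu(A)}.
\end{equation}
If $\mu(A)>0$, then \eqref{distr} holds for every asymptotically $(w,d)$-energy
minimizing sequence.
\end{theorem}

We do not revisit the results of \cite{BHS08} on separation and on weights with
zeros.

\section{Lemmas.}

Multiplying $w$ by a positive constant does not affect the truth of the
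statements above. By (b) and compactness, we may therefore assume that for some
$r_0>0$,
\begin{equation}\label{norm}
w(x,y)\ge1\qquad\text{whenever } |x-y|\le r_0 .
\end{equation}

\subsection{Compact subsets of $\RR^d$.}

We use three elementary properties of $\Phi^w_r$ and $P^w_r$.

\smallskip
\emph{Splitting.} If $X$ is partitioned into sets $X_i$, then
$\Phi^w_r(X)\le\sum_i\Phi^w_r(X_i)$, since $w\ge0$.

\emph{Scaling.} For $F\subset\RR^d$ and $z\in\RR^d$ we have $P_r(z+rF)=P_1(F)$.

\emph{Thinning.} If $r\le r_0$ (or if $w\equiv1$), the supremum defining
$P^w_r(A)$ may be restricted to $r$-separated sets, and so it is finite. Indeed,
if two points of $X$ are closer than $r$, deleting one of them lowers $\#X$ by
$1$ and lowers $r^sE^w_s(X)$ by at least $1$.

\begin{lemma}\label{flat}
Let $s>d$, and let $c$ be the infimum of $P_1(F)/|F|$ over all compact
$F\subset\RR^d$ with $|F|>0$. Then $0<c<\infty$, and for every compact
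$G\subset\RR^d$,
$$
\lim_{r\to0}r^dP_r(G)=c\,|G|.
$$
\end{lemma}

\begin{proof}
Thinning gives $c<\infty$. Since $s>d$, we can choose $h>0$ with
$\sum_{k\in\ZZ^d\setminus\{0\}}|hk|^{-s}\le1/2$. A translate of $h\ZZ^d$ has on
average $h^{-d}|F|$ points in $F$, so some translate meets $F$ in a set $X$ with
$\Phi_1(X)\ge\#X/2\ge h^{-d}|F|/2$. Thus $c>0$.

By scaling and the definition of $c$, we have
$r^dP_r(G)=r^dP_1(G/r)\ge c|G|$ for all $r$.

For the opposite bound, fix a compact $F$ with $|F|>0$ and let $X\subset G$ be
finite. A given point lies in the window $z+rF$ for a set of $z$ of measure
$r^d|F|$, and a given pair of points lies in it for a set of $z$ of at most this
measure. The window misses $X$ unless $z\in G-rF:=\{x-ry:x\in G,\ y\in F\}$.
Hence
$$
r^d|F|\,\Phi_r(X)\le\int_{\RR^d}\Phi_r\big(X\cap(z+rF)\big)\,dz\le|G-rF|\,P_1(F).
$$
Take the supremum over $X$. Since $G-rF$ lies in an $O(r)$-neighborhood of $G$,
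we get $\limsup_{r\to0}r^dP_r(G)\le|G|\,P_1(F)/|F|$. Now take the infimum over
$F$.
\end{proof}

\subsection{Lemmas from geometric measure theory.}

Let $A$ be compact and $d$-rectifiable. After extending the parametrization,
dilating its domain and taking a closure, we can write $A=f(K)$, where
$K\subset\RR^d$ is compact and $f:\RR^d\to\RR^{d'}$ is $1$-Lipschitz. Let
$\Omega$ be the Borel set of points where $Df$ exists and has rank $d$. Besides
the Lebesgue density theorem, we use the following facts.

\begin{enumerate}
\item[(F1)] (Rademacher's theorem \cite[3.1.6]{Fed}.) The map $f$ is
differentiable almost everywhere.
\item[(F2)] (The area formula \cite[3.2.3]{Fed}.) For measurable
$S\subset\RR^d$,
$$\int_S\sqrt{\det(Df^TDf)}\,dz=\int\#(S\cap f^{-1}(y))\,d\HH(y).$$
In particular $\HH(f(K\setminus\Omega))=0$, and a measurable $S\subset\Omega$
with $\HH(f(S))=0$ has $|S|=0$.
\item[(F3)] (The linearization behind the area formula \cite[3.2.2]{Fed}.) For
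each $\lambda>1$, the set $\Omega$ is covered by countably many sets $S$, each
having an invertible linear map $T:\RR^d\to\RR^d$ such that
$\lambda^{-1}|Tz-Tz'|\le|f(z)-f(z')|\le\lambda|Tz-Tz'|$ for $z,z'\in S$.
\end{enumerate}

The next lemma is the usual decomposition into almost flat pieces (compare
\cite[3.2.18]{Fed}), with the pieces chosen so that $w$ is almost constant near
each of them.

\begin{lemma}\label{pieces}
Let $0<\eps<1/2$ and $\lambda:=1+\eps$. There are disjoint compact sets
$B_1,B_2,\ldots\subset A$, possibly empty, that cover $\HH$-almost all of $A$
and have the following properties.
\begin{enumerate}
\item[(i)] $B_i=\psi_i(F_i)$, where $F_i\subset\RR^d$ is compact and $\psi_i$ is
a bijection such that $\psi_i$ and $\psi_i^{-1}$ are $\lambda$-Lipschitz.
\item[(ii)] There are a number $v_i\in[0,\infty)$ and a relatively open
$V_i\subset A$ containing $B_i$ such that $v_i\le w^{-d/s}\le v_i+\eps$ on
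$V_i\times V_i$.
\end{enumerate}
Moreover, the sums $m_\eps:=\sum_iv_i|F_i|$ and $M_\eps:=\sum_i(v_i+\eps)|F_i|$
both tend to $\mu(A)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The inequalities in (F3) extend to closures. So the countably many compact sets
$f(\overline{S\cap K})$ have property (i), as do their compact subsets, and by
(F2) they cover almost all of $A$. By (a) and (b), almost all of $A$ is also
covered by countably many relatively open sets $V$ such that $w^{-d/s}$ is
finite and oscillates by at most $\eps$ on $V\times V$. Intersect the members of
the two covers and make the resulting Borel sets disjoint. By inner regularity,
each of them is a countable disjoint union of compact sets, up to a null set.
These compact sets are the $B_i$.

Finally, $\lambda^{-d}\HH(B_i)\le|F_i|\le\lambda^d\HH(B_i)$, so (ii) gives
$$
\lambda^{-d}\big(\mu(A)-\eps\HH(A)\big)\le m_\eps\le M_\eps\le
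\lambda^d\big(\mu(A)+\eps\HH(A)\big).\qedhere
$$
\end{proof}

Finitely many pieces leave over a set of small measure. We need to know that
this set cannot hold many separated points.

\begin{lemma}\label{rest}
Let $B_i$ be as in Lemma~\ref{pieces}. Let $\nu_n(t)$ be the largest cardinality
of a $t$-separated subset of $A$ whose points are all at distance at least $t$
from $B_1\cup\dots\cup B_n$. Then
$$
\gamma_n:=\limsup_{t\to0}t^d\nu_n(t)\ \longrightarrow\ 0\qquad(n\to\infty).
$$
\end{lemma}

\begin{proof}
Put $K_n:=K\cap f^{-1}(B_1\cup\dots\cup B_n)$ and
$D_n:=(K\setminus K_n)\cap\Omega$. The bounded sets $D_n$ decrease, and $f$ maps
their intersection to an $\HH$-null set. By (F2), $|D_n|\to0$.

Fix $n$ and $R\ge1$. For $0<t<1$, take a set realizing $\nu_n(t)$ and choose one
preimage in $K$ of each of its points. Since $f$ is $1$-Lipschitz, the resulting
set $Z_t$ is $t$-separated and at distance at least $t$ from $K_n$. The function
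$k_t(z):=\#(Z_t\cap B(z,Rt))$ vanishes outside $K(R)$ and satisfies
$$
k_t\le(3R)^d,\qquad \int_{\RR^d}k_t(z)\,dz=\beta_dR^d\,t^d\nu_n(t),
$$
the first bound by comparing volumes. Now fix $z$ and let $t\to0$.
\begin{itemize}
\item If $z\notin K$, then $k_t(z)=0$ for small $t$.
\item If $z$ is a density point of $K_n$, then again $k_t(z)=0$ for small $t$.
Indeed, if $k_t(z)>0$, then $B(z,(R+1)t)$ contains a ball of radius $t$ that
misses $K_n$.
\item If $Df(z)$ exists and has rank less than $d$, then for small $t$ the set
$f(B(z,Rt))$ lies within distance $t$ of a $(d-1)$-dimensional disc of radius
$Rt$. Since $f$ maps $Z_t$ injectively to a $t$-separated set, comparing volumes
in $\RR^{d'}$ gives $k_t(z)\le CR^{d-1}$, where $C=C(d,d')$.
\end{itemize}
By (F1) and the density theorem, these cases cover almost every $z\notin D_n$.
Fatou's lemma for upper limits therefore yields
$$
\beta_dR^d\gamma_n\le(3R)^d|D_n|+CR^{d-1}|K|.
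$$
Dividing by $R^d$ and letting $R\to\infty$, we obtain
$\beta_d\gamma_n\le3^d|D_n|\to0$.
\end{proof}

\section{Proof of the main theorem.}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $c$ be as in Lemma~\ref{flat}. Fix $\eps$, take the pieces of
Lemma~\ref{pieces}, and fix $n$.

\emph{Lower bound.} For each $i\le n$ with $v_i>0$, put
$r_i:=\lambda v_i^{-1/d}r$ and choose an $r_i$-separated set $Y_i\subset F_i$
with $\Phi_{r_i}(Y_i)\ge P_{r_i}(F_i)-1$. By (i) and (ii) of Lemma~\ref{pieces},
$\Phi^w_r(\psi_i(Y_i))\ge\Phi_{r_i}(Y_i)$. Each $Y_i$ has $O(r^{-d})$ points,
and by (c) the kernel $w(x,y)|x-y|^{-s}$ is bounded on $B_i\times B_j$ for
$i\ne j$. So pairs from different pieces contribute $O(r^{s-2d})=o(r^{-d})$ to
$r^sE^w_s\big(\bigcup_i\psi_i(Y_i)\big)$. Lemma~\ref{flat} now gives
$$
\liminf_{r\to0}r^dP^w_r(A)\ge c\,\lambda^{-d}\sum_{i\le n}v_i|F_i|.
$$
As $n\to\infty$ and then $\eps\to0$, the right side tends to $c\,\mu(A)$.

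\emph{Upper bound.} Let $X\subset A$ be finite. For $1\le i\le n$ put
\begin{equation}\label{sort}
X_i:=\{x\in X:\dist(x,B_i)<\eps r\},\qquad X_0:=X\setminus(X_1\cup\dots\cup X_n).
\end{equation}
For all small $r$, independently of $X$, these sets partition $X$, and
$X_i\subset V_i$ for $i\ge1$. Define $g_i:X_i\to F_i$ by moving $x$ to a nearest
point of $B_i$ and then applying $\psi_i^{-1}$. Then
\begin{equation}\label{move}
\lambda\,|g_i(x)-g_i(y)|\ge|x-y|-2\eps r,\qquad x,y\in X_i.
\end{equation}

By thinning we may take $X$ to be $r$-separated. Then
$\Phi^w_r(X_0)\le\#X_0\le\nu_n(\eps r)$, and \eqref{move} gives
$|g_i(x)-g_i(y)|\ge\theta|x-y|$ with $\theta:=(1-2\eps)/\lambda$. So $g_i$ is
injective. Since $w\ge(v_i+\eps)^{-s/d}$ on $X_i\times X_i$, it follows that
$$
\Phi^w_r(X_i)\le\Phi_{\rho_i}(g_i(X_i))\le P_{\rho_i}(F_i),\qquad
\rho_i:=\theta(v_i+\eps)^{-1/d}r.
$$
Splitting gives $P^w_r(A)\le\nu_n(\eps r)+\sum_{i\le n}P_{\rho_i}(F_i)$, and
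hence, by Lemma~\ref{flat},
$$
\limsup_{r\to0}r^dP^w_r(A)\le\eps^{-d}\gamma_n+c\,\theta^{-d}M_\eps .
$$
Let $n\to\infty$, using Lemma~\ref{rest}, and then let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $q:=s/d$ and $p:=c\,\mu(A)$.

\emph{The energy.} By definition, $r^s\EE^w_s(A,N)\ge N-P^w_r(A)$. Taking
$r^d=a/N$ with $a>0$ fixed and using Proposition~\ref{prop}, we get
\begin{equation}\label{low}
\liminf_{N\to\infty}\frac{\EE^w_s(A,N)}{N^{1+q}}\ge\frac{a-p}{a^{1+q}}.
\end{equation}
If $p=0$, letting $a\to0$ proves \eqref{energy}. Suppose $p>0$, and set
$a:=p+p/q$. We show that \eqref{low} is then sharp.

Choose $X_r\subset A$ with $\Phi^w_r(X_r)\ge P^w_r(A)-1$, and put
$e_r:=r^{s+d}E^w_s(X_r)$. For fixed $\kappa>0$, the inequality
$\Phi^w_{\kappa r}(X_r)\le P^w_{\kappa r}(A)$ and Proposition~\ref{prop} give
$$
(1-\kappa^s)\,e_r\le(\kappa^{-d}-1)\,p+o(1),\qquad r\to0.
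$$
Divide by $1-\kappa^s$ and let $\kappa\to1$, once from each side. This shows
that $e_r\to p/q=a-p$, and therefore $r^d\,\#X_r=r^d\Phi^w_r(X_r)+e_r\to a$. If
$0<b<a$ and $r^d=b/N$, then $X_r$ has at least $N$ points for large $N$, so
$$
\frac{\EE^w_s(A,N)}{N^{1+q}}\le\frac{E^w_s(X_r)}{N^{1+q}}=\frac{e_r}{b^{1+q}}
\ \longrightarrow\ \frac{a-p}{b^{1+q}}.
$$
Letting $b\to a$ and comparing with \eqref{low}, we obtain \eqref{energy} with
$$
C_{s,d}=\frac1{1+q}\left(\frac{q}{(1+q)\,c}\right)^{q}.
$$

\emph{The distribution.} Let $B\subset A$ be a Borel set whose boundary relative
to $A$ has $\mu$-measure zero, and put $\sigma:=\mu(B)/\mu(A)$. By the
portmanteau theorem, it suffices to show that every limit point $\alpha$ of
$\#(\omega_N\cap B)/N$ equals $\sigma$. The closures of $B$ and $A\setminus B$
are compact $d$-rectifiable sets of $\mu$-measure $\sigma\mu(A)$ and
$(1-\sigma)\mu(A)$, and $w$ restricts to a CPD-weight on each. Apply
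\eqref{energy} to both of them and to $A$, and use
$E^w_s(\omega_N)\ge E^w_s(\omega_N\cap B)+E^w_s(\omega_N\setminus B)$. This
gives
$$
1\ge\frac{\alpha^{1+q}}{\sigma^q}+\frac{(1-\alpha)^{1+q}}{(1-\sigma)^q},
$$
where $0/0$ is read as $0$ and a positive number divided by $0$ as $\infty$. If
$\sigma\in\{0,1\}$, this forces $\alpha=\sigma$. Otherwise the right side is a
strictly convex function of $\alpha$ whose minimum value $1$ is attained at
$\alpha=\sigma$. So again $\alpha=\sigma$.
\end{proof}

\section{The case $s=d$: proof of Theorem~\ref{crit}.}

The argument just given, with $q=1$, deduces \eqref{distr} from
\eqref{energyd}. To prove \eqref{energyd}, fix $\eps$ and take the pieces of
Lemma~\ref{pieces} with $s=d$.

\emph{Upper bound.} We may assume that $\mu(A)>0$, and that $\eps$ and $n$ are
such that $m:=\sum_{i\le n}v_i|F_i|>0$. For each $i\le n$ with $v_i|F_i|>0$,
define $h_i$ by $h_i^{-d}=Nv_i/m$. As in Lemma~\ref{flat}, we can choose
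$\lceil h_i^{-d}|F_i|\rceil$ points of $F_i$ from a translate of $h_i\ZZ^d$.
Their images under the maps $\psi_i$ form a set of between $N$ and $N+n$ points.
Summing over $k\in\ZZ^d$, we have
$\sum_{0<|k|\le L}|k|^{-d}=(\beta_d+o(1))\log L^d$ as $L\to\infty$. So a point
in $B_i$ receives from its own piece a potential of at most
$$
\lambda^dv_i^{-1}h_i^{-d}(\beta_d+o(1))\log N=(\lambda^d\beta_d/m+o(1))\,N\log N.
$$
By (c), it receives $O(N)$ from the other pieces. The upper limit in
\eqref{energyd} is thus at most $\lambda^d\beta_d/m$. Let $n\to\infty$ and then
$\eps\to0$.

\emph{Lower bound.} We write the kernel as a superposition of overlap volumes of
balls, in the manner of Fefferman and de la Llave \cite{FL}. Define $\phi$ by
$\phi(|z|)=|B(0,1)\cap B(z,1)|$ for $z\in\RR^d$. It is continuous and
nonincreasing, it vanishes on $[2,\infty)$, and $\phi(0)=\beta_d$. Since
$\int_{\RR^d}\phi(|z|)\,dz=\beta_d^2$, we have
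$\int_0^\infty\phi(u)u^{d-1}du=\beta_d/d$. Put
$$
\phi_\eps(u):=\phi\Big(\frac{(u-2\eps)_+}{\lambda}\Big),\qquad
S_r(X):=\sum_{\substack{x,y\in X\\ x\ne y}}w(x,y)\,
\phi_\eps\Big(\frac{|x-y|}{r}\Big).
$$
Then $I_\eps:=\int_0^\infty\phi_\eps(u)u^{d-1}du\to\beta_d/d$ as $\eps\to0$, and
a change of variable gives
\begin{equation}\label{super}
I_\eps\,E^w_d(X)=\int_0^\infty S_r(X)\,r^{-d-1}\,dr .
\end{equation}

Let $X\subset A$ have $N$ points. Fix $n$, and for small $r$ partition $X$ as in
\eqref{sort}. By \eqref{move},
$\phi_\eps(|x-y|/r)\ge r^{-d}|B(g_i(x),r)\cap B(g_i(y),r)|$ for $x,y\in X_i$.
Sum this over all pairs, including $x=y$, and apply the Cauchy--Schwarz
inequality on $F_i(r)$. For nonempty $X_i$ with $i\ge1$, this gives
$$
(v_i+\eps)S_r(X_i)+\beta_d\,\#X_i\ge
r^{-d}\int\Big(\sum_{x\in X_i}\mathbf 1_{B(g_i(x),r)}\Big)^2dz
\ge\frac{\beta_d^2\,r^d(\#X_i)^2}{|F_i(r)|}.
$$
Using a maximal $\eps r$-separated subset of $X_0$, we can partition $X_0$ into
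at most $\nu_n(\eps r)$ sets $Y$ of diameter at most $2\eps r$. By \eqref{norm},
each of them satisfies $S_r(Y)+\beta_d\,\#Y\ge\beta_d(\#Y)^2$. Adding over all
parts of $X$ and applying Cauchy--Schwarz once more, we obtain
$$
S_r(X)+\frac{\beta_dN}{\eps}\ge
\frac{\beta_d^2\,r^dN^2}{\sum_{i\le n}(v_i+\eps)|F_i(r)|+\beta_d\,r^d\nu_n(\eps r)}.
$$
By Lemma~\ref{rest}, we can choose $n$ and then $r^*>0$, independently of $X$
and $N$, so that for $r\le r^*$ this bound holds and its denominator is at most
$M_\eps+\eps$. Keeping only $N^{-1/d}\le r\le r^*$ in \eqref{super}, we find
$$
I_\eps\,\EE^w_d(A,N)\ge\frac{\beta_d^2}{d\,(M_\eps+\eps)}\,N^2\log N-O(N^2).
$$
Divide by $N^2\log N$, let $N\to\infty$, and then let $\eps\to0$. This proves
\eqref{energyd}. \qed

\end{document}
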